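\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gap}{\mathtt{DualityGap}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Sharp Stepsize Threshold for Alternating Gradient Descent--Ascent\\ in Bilinear Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
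We determine the worst-case ergodic rate of alternating gradient descent-ascent (AltGDA) in constrained bilinear games, for every constant stepsize $\eta$ and every horizon $T$. An $O(1/T)$ rate was previously known for suitably chosen stepsizes. We show that the behavior of the algorithm changes at $\eta\|A\|=\sqrt2$, where $A$ is the payoff matrix. Over compact convex strategy sets, the worst-case duality gap of the averaged iterates is $\Theta(1/T)$ below this threshold and $\Theta(T^{-2/3})$ at it, and it does not tend to zero above it. Our upper and lower bounds match up to absolute constants, uniformly in $\eta$ and $T$. The threshold is also exact for matrix games on simplices. Below the threshold, the $O(1/T)$ rate extends to arbitrary convex composite terms, with no boundedness or Lipschitz assumption. The upper bounds come from an explicit Zames--Falb multiplier with infinite memory.
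\end{abstract}

\section{Introduction}

Letting the two players of a zero-sum game update in turn costs nothing extra, and it often makes learning dynamics much faster. The basic test case is projected gradient descent-ascent. With simultaneous updates its averaged iterates converge at rate $O(1/\sqrt T)$. With alternating updates (AltGDA), experiments show a rate of $O(1/T)$.

Nan, Das Gupta, Iyengar and Kroer~\cite{nan2025} proved this rate for matrix games with an interior Nash equilibrium, when $\eta\|A\|$ is at most the smallest equilibrium probability. They also introduced the worst-case duality gap $\cP_T(\eta)$ over all normalized bilinear problems on compact convex sets, and computed it numerically for $T\le50$. Later work removed the interior equilibrium~\cite{nan2026}, and then the dependence of the stepsize on the game~\cite{tyurin2026}.

These results give sufficient conditions. They leave open which stepsizes work, and what happens at the others. Without constraints, the iterates are stable for all $\eta\|A\|<2$~\cite{bailey2020}, so one might expect the same range with constraints. The correct range turns out to be smaller.

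\paragraph{Contributions.} We prove the following.
\begin{itemize}
\item On any compact convex sets, AltGDA converges at a dimension-free $O(1/T)$ rate whenever $\eta\|A\|<\sqrt2$, and at rate $O(T^{-2/3})$ when $\eta\|A\|=\sqrt2$ (Theorem~\ref{thm:upper}).
\item Matching lower bounds determine $\cP_T(\eta)$ up to absolute constants for all $\eta$ and $T$ (Theorem~\ref{thm:main}).
\item For every value of $\eta\|A\|$ above $\sqrt2$, there is a matrix game in which the averaged iterates stay away from equilibrium (Theorem~\ref{thm:matrix}).
\item For $\eta\|A\|<\sqrt2$, the proximal version of AltGDA has bounded iterates and an $O(1/T)$ rate on every convex composite bilinear problem that has a saddle point (Theorem~\ref{thm:composite}).
\end{itemize}

\section{Related Work}

\textbf{AltGDA in unconstrained problems.}
Bailey, Gidel and Piliouras~\cite{bailey2020} found a conserved energy for AltGDA in unconstrained bilinear games, and deduced bounded regret. Zhang et al.~\cite{zhang2022} studied strongly convex-strongly concave problems, in part through a computer-aided search for integral quadratic constraints.

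\textbf{AltGDA in constrained bilinear games.}
The closest works are \cite{nan2025,nan2026,tyurin2026}. For every matrix game, \cite{nan2026} bounds the gap by $15/(2\eta T)$ when $\eta\|A\|\le\delta/(2\sqrt2)$. Here $\delta$ is a separation constant of a strictly complementary equilibrium, and it can be arbitrarily small. AltGDA is also known as the Arrow--Hurwicz method (see \cite{chambolle2011}). Under that name, Tyurin et al.~\cite[Table~78]{tyurin2026} report a Lean-verified $O(1/T)$ guarantee with a constant stepsize that does not involve $\delta$, for bounded domains and Lipschitz composite terms. Our comparison is with their tabulated statement. We therefore do not claim as new that some game-independent stepsize gives $O(1/T)$. The new results are the exact range of stepsizes, the exact order of the gap at every stepsize, and the removal of the boundedness and Lipschitz assumptions. Our absolute constants are not optimized, and they are larger than those of \cite{nan2025,nan2026}.

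\textbf{Other methods.}
Extragradient and extrapolated primal-dual methods attain $O(1/T)$ by modifying the update~\cite{nemirovski2004,chambolle2011}. For alternating mirror descent with Legendre regularizers, the rate $O(T^{-2/3})$ of \cite{wibisono2022} was recently improved to $O(\log T/T)$~\cite{nankroer2026}. That setting excludes Euclidean projections.

\textbf{Multipliers and worst-case instances.}
Our upper bounds use the multiplier method of Zames and Falb~\cite{zames1968}, which is familiar in optimization through~\cite{lessard2016}. The continuation argument behind Theorem~\ref{thm:composite} follows the homotopy idea of Megretski and Rantzer~\cite{megretski1997}. Our lower bounds are guided by the duality between multipliers and periodic orbits~\cite{zhang2020,seiler2020}. They build a convex set around a prescribed trajectory, as in performance estimation programming (PEP)~\cite{drori2014,taylor2017}. All arguments are given in full below.

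\textbf{Notation.}
Vector norms are Euclidean and matrix norms are spectral. We write $\Pi_\X$ for the projection onto $\X$, and $a_+=\max\{a,0\}$. We set $\omega(\theta)=2\sin(\theta/2)$. On $[0,\pi]$ this function is increasing, concave and $1$-Lipschitz, and $\omega(\pi/2)=\sqrt2$.

\section{Preliminaries}

Let $\X\subset\R^n$ and $\Y\subset\R^m$ be nonempty compact convex sets, and let $A\in\R^{m\times n}$. We study
\begin{equation}\label{eq:game}
\min_{x\in\X}\max_{y\in\Y}\ y^\top Ax,
\qquad
\Gap(\bar x,\bar y):=\max_{x\in\X,\,y\in\Y}\big(y^\top A\bar x-\bar y^\top Ax\big).
\end{equation}
A \emph{matrix game} is the case in which $\X$ and $\Y$ are probability simplices. Starting from $(x^0,y^0)\in\X\times\Y$, AltGDA computes
\[
x^{t}=\Pi_\X(x^{t-1}-\eta A^\top y^{t-1}),\qquad y^{t}=\Pi_\Y(y^{t-1}+\eta Ax^{t}).
\]
Its output is the average $(\bar x^T,\bar y^T)=\frac1T\sum_{t=1}^T(x^t,y^t)$. Throughout,
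\[
B:=\eta A,\qquad s:=\eta\|A\|,\qquad D^2:=\diam(\X)^2+\diam(\Y)^2 .
\]

\paragraph{Composite problems.}
More generally, let $F$ and $H$ be proper closed convex functions such that $\cL(x,y)=F(x)+y^\top Ax-H(y)$ has a saddle point $(x^*,y^*)$. Proximal AltGDA uses $\prox_{\eta F}$ and $\prox_{\eta H}$ in place of the two projections. Problem~\eqref{eq:game} is the case of indicator functions.

\paragraph{Centered form.}
Subscripts denote centered iterates: $w_t=(x_t,y_t):=(x^t-x^*,y^t-y^*)$. Define
\[
\Psi_1(x)=\eta\big[\cL(x^*+x,y^*)-\cL(x^*,y^*)\big],\qquad
\Psi_2(y)=\eta\big[\cL(x^*,y^*)-\cL(x^*,y^*+y)\big],
\]
and $\Psi(x,y)=\Psi_1(x)+\Psi_2(y)$. These functions are closed, convex and nonnegative, and they vanish at $0$. The algorithm becomes
\begin{equation}\label{eq:centered}
x_t=\prox_{\Psi_1}(x_{t-1}-B^\top y_{t-1}),\qquad y_t=\prox_{\Psi_2}(y_{t-1}+Bx_t).
\end{equation}
Equivalently,
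\begin{equation}\label{eq:g}
g_t:=Pw_{t-1}-P^\top w_t\in\partial\Psi(w_t),\qquad P:=\begin{pmatrix}I&-B^\top\\0&I\end{pmatrix}.
\end{equation}
A singular value decomposition of $B$ gives $\|P\|=(s+\sqrt{s^2+4})/2$, so $\|P\|\le2$ when $s\le3/2$. Convexity gives $\inp{g_t}{w_t}\ge\Psi(w_t)\ge0$. The central quantity in our analysis is the nondecreasing sum
\[
\Sigma_T:=\sum_{t=1}^T\inp{g_t}{w_t}.
\]

\section{Worst-case performance of AltGDA}\label{sec:pep}

As in \cite{nan2025}, let $\cP_T(\eta)$ be the supremum of $\Gap(\bar x^T,\bar y^T)$ over all dimensions, all compact convex $\X,\Y$ contained in unit balls centered at the origin, all $A$ with $\|A\|\le1$, and all initial points. Our main result gives the order of this PEP value.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that $c\,\mathcal R_T(\eta)\le\cP_T(\eta)\le C\,\mathcal R_T(\eta)$ for all $\eta>0$ and $T\ge1$, where
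\[
\mathcal R_T(\eta):=\min\Bigg\{1,\ \frac{1}{\eta T\sqrt{(\sqrt2-\eta)_++T^{-2/3}}}+(\eta-\sqrt2)_+\Bigg\}.
\]
In particular, for fixed $\eta$ and $T\to\infty$, the value $\cP_T(\eta)$ is $\Theta(1/T)$ if $\eta<\sqrt2$, is $\Theta(T^{-2/3})$ if $\eta=\sqrt2$, and is $\Theta(1)$ if $\eta>\sqrt2$.
\end{theorem}

Section~\ref{sec:upper} gives the upper bound and Section~\ref{sec:lower} the lower bound. They are combined in Appendix~\ref{app:main}.

\textbf{Discussion.}
The theorem gives $\inf_\eta\cP_T(\eta)=\Theta(1/T)$. It also shows that, for large $T$, every stepsize that is optimal up to a fixed factor lies in a fixed compact subinterval of $(0,\sqrt2)$. So the slow decrease of the optimized stepsizes seen numerically in \cite{nan2025} does not continue to zero.

\section{$O(1/T)$ convergence rate up to the threshold}\label{sec:upper}

\subsection{Motivation and Interpretation}

Up to bounded terms, $\Sigma_T$ bounds $\eta T$ times the duality gap. The energy $E(w)=\inp{w}{Pw}=\|w\|^2-y^\top Bx$ of \cite{bailey2020,nan2025} satisfies, by \eqref{eq:g},
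\begin{equation}\label{eq:energy}
E(w_{t-1})-E(w_t)=\inp{g_t}{w_t+w_{t-1}} .
\end{equation}
This does not control $\Sigma_T$, because $\inp{g_t}{w_{t-1}}$ can cancel $\inp{g_t}{w_t}$. For example, take $\X=[-1,1]$, $\Y=[-2,2]$, $A=1$ and $\sqrt2<\eta\le2$. Then AltGDA has the cycle
\[
(1,0)\to(1,\eta)\to(-1,0)\to(-1,-\eta)\to(1,0).
\]
The iterates push against the boundary forever, and $\Sigma_T$ grows linearly.

An unconstrained mode with singular value $\sigma$ rotates at the frequency $\theta$ given by $\omega(\theta)=\sigma$. Thus $s<\sqrt2$ means that every mode has frequency below $\pi/2$, which is the frequency of this cycle. To use this, we compare $w_t$ with all past and future iterates through convexity. We choose the weights so that the resulting quadratic form vanishes at every frequency the linear dynamics can sustain, and is nonpositive at the others.

\subsection{Convergence Analysis}

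The proofs for this section are in Appendix~\ref{app:upper}. The first lemma reduces the gap to $\Sigma_T$.

\begin{lemma}\label{lem:gap}
Let $s\le3/2$ and $(x,y)\in\dom F\times\dom H$, and put $w=(x-x^*,y-y^*)$. Then
\[
\eta T\big[\cL(\bar x^T,y)-\cL(x,\bar y^T)\big]\le\Sigma_T+2\|w\|\,\|w_T-w_0\| .
\]
\end{lemma}

The second lemma provides the weights. The margin of order $\sqrt u$ is the source of the exponent $2/3$.

\begin{lemma}\label{lem:mult}
For every $u\in(0,\pi/2]$ there are real numbers $(\alpha_j)_{j\ge1}$ with $\sum_j|\alpha_j|\le1-\sqrt u/6$ such that
\[
\Phi_u(\theta):=\sin(\theta/2)+\sum_{j\ge1}\alpha_j\sin\big((2j-\tfrac12)\theta\big)
\]
satisfies $0\le\Phi_u(\theta)\le\frac\pi2\sqrt{(\theta+u-\pi/2)_+}$ for all $\theta\in[0,\pi]$.
\end{lemma}

Since $\Phi_u$ vanishes on $[0,\pi/2-u]$, it cannot be a finite sum when $u<\pi/2$. In this sense the multiplier has infinite memory.

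\begin{lemma}\label{lem:sigma}
Let $(w_t)$ follow \eqref{eq:centered}, for any closed convex $\Psi_1,\Psi_2\ge0$ that vanish at $0$. Let $s\le3/2$, $u\in(0,\pi/2]$ and $W_T=\max_{1\le t\le T}\|w_t\|$. Then
\[
\frac{\sqrt u}{6}\,\Sigma_T\le\big(4\|w_0\|+2\|w_T\|\big)W_T+\Lambda\,TW_T^2,
\qquad\text{where }\Lambda:=\max_{\theta\in[0,\pi]}\Phi_u(\theta)\big(s-\omega(\theta)\big).
\]
If $s<\sqrt2$ and $u=\sqrt2-s$, then $\Lambda=0$.
\end{lemma}

Combining Lemmas~\ref{lem:gap} and~\ref{lem:sigma} and choosing $u$ gives the rates.

\begin{theorem}\label{thm:upper}
For every problem \eqref{eq:game}, every initial point and every $T\ge1$,
\begin{align}
\Gap(\bar x^T,\bar y^T)&\le\frac{40D^2}{\eta T\sqrt{\sqrt2-s}}&&\text{if }s<\sqrt2,\label{eq:sub}\\
\Gap(\bar x^T,\bar y^T)&\le\frac{80D^2}{\eta}\Big(T^{-2/3}+(s-\sqrt2)_+\Big)&&\text{if }s\le3/2.\label{eq:crit}
\end{align}
\end{theorem}

In a matrix game $D^2\le4$. So the stepsize $\eta=1/\|A\|$ gives a gap of at most $250\|A\|/T$, whatever the dimensions and the equilibria.

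\section{$O(1/T)$ convergence rate without compactness}\label{sec:composite}

On unbounded domains, Lemma~\ref{lem:sigma} is useful only once the iterates are known to be bounded. The energy $E$ can increase, so this needs a separate argument. We first treat trajectories that tend to the saddle point, and then reach the general case by continuation in an added quadratic term. The proof is in Appendix~\ref{app:composite}.

\begin{theorem}\label{thm:composite}
Let $F$ and $H$ be proper closed convex functions such that $\cL$ has a saddle point $(x^*,y^*)$. Let $s<\sqrt2$ and $K=192/\sqrt{\sqrt2-s}$. From any initial point, proximal AltGDA satisfies $\|w_t\|\le K\|w_0\|$ for all $t$. Moreover, for all $T\ge1$ and all $(x,y)\in\dom F\times\dom H$,
\[
\cL(\bar x^T,y)-\cL(x,\bar y^T)\le\frac{3K^2\|w_0\|^2+2\|(x-x^*,y-y^*)\|^2}{\eta T}.
\]
\end{theorem}

\section{Lower bounds}\label{sec:lower}

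The proofs for this section are in Appendix~\ref{app:lower}. The average of the cycle in Section~\ref{sec:upper} is the equilibrium, so that cycle is not yet a counterexample. We add a direction in which the $x$-player would gain by moving, and we let the oscillation block the move. Doing this with a single frequency gives the first bound below. For the second, we superpose slowly decaying modes of frequency $\pi/2-v$, with a boundary force of spectral density proportional to $v^{-3/2}$.

\begin{lemma}\label{lem:lower}
There is an absolute constant $c>0$ such that the following hold for all $\eta\le4$ and $T\ge1$.
\begin{enumerate}
\item[(i)] $\cP_T(\eta)\ge c\,(\eta-\sqrt2)_+$.
\item[(ii)] If $\eps:=(\sqrt2-\eta)_++T^{-2/3}\le1/12$, then $\cP_T(\eta)\ge c/(T\sqrt\eps)$.
\end{enumerate}
\end{lemma}

These instances use specially built convex sets. On simplices we use a different construction: a long cycle in a circulant game with one extra action.

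\begin{theorem}\label{thm:matrix}
For every $s>\sqrt2$ and $\eta>0$, there are a matrix game with $\eta\|A\|=s$ and an initial point such that
\[
\inf_{T\ge1}\Gap(\bar x^T,\bar y^T)>0 .
\]
Hence, by Theorem~\ref{thm:upper}, the gap tends to zero for all matrix games with $\eta\|A\|=s$ and all initial points if and only if $s\le\sqrt2$.
\end{theorem}

\section{Conclusion}

Alternation gives an $O(1/T)$ worst-case rate in constrained bilinear games exactly when $\eta\|A\|<\sqrt2$. We have also found the order of the worst-case gap at, near and beyond this threshold. Two finer questions remain open. We have not determined the best constant in $\inf_\eta\cP_T(\eta)=\Theta(1/T)$. Our $T^{-2/3}$ lower bound uses general convex sets that depend on $T$, so the exact rate on simplices at $\eta\|A\|=\sqrt2$ may be faster.

\appendix

\section{Omitted proofs in Section~\ref{sec:upper}}\label{app:upper}

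\begin{proof}[Proof of Lemma~\ref{lem:gap}]
For all $x',y'$ in the domains of $\Psi_1,\Psi_2$,
\[
\eta\cL(x^*+x',y^*+y')=\eta\cL(x^*,y^*)+\Psi_1(x')+y'^\top Bx'-\Psi_2(y').
\]
Also $(P-P^\top)w_t=(-B^\top y_t,Bx_t)$. Hence, by \eqref{eq:g},
\begin{align*}
\eta\big[\cL(x^t,y)-\cL(x,y^t)\big]
&=\Psi(w_t)-\Psi(w)+\inp{w}{(P-P^\top)w_t}\\
&\le\inp{g_t}{w_t-w}+\inp{w}{(P-P^\top)w_t}\\
&=\inp{g_t}{w_t}+\inp{w}{P(w_t-w_{t-1})}.
\end{align*}
Sum over $t=1,\dots,T$, apply Jensen's inequality, and use $\|P\|\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
Write $\sqrt{1-\zeta}=1-\sum_{j\ge1}b_j\zeta^j$ for the principal branch on $|\zeta|\le1$. Here $b_j>0$ and $\sum_jb_j=1$. Dividing by $1-\zeta$ and comparing coefficients gives
\begin{equation}\label{eq:tail}
\sum_{j>N}b_j=\binom{2N}{N}4^{-N}\ge\frac1{\sqrt{4N+1}}\qquad(N\ge0).
\end{equation}
The inequality follows by induction from $(2N-1)^2(4N+1)\ge4N^2(4N-3)$.

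\emph{The case of zero margin.} Define
\[
\Phi_0(\theta):=-\im\Big(e^{-i\theta/2}\sqrt{1+e^{2i\theta}}\Big)=\sin(\theta/2)+\sum_{j\ge1}(-1)^jb_j\sin\big((2j-\tfrac12)\theta\big).
\]
For $|\theta|\le\pi/2$, the square root equals $\sqrt{2\cos\theta}\,e^{i\theta/2}$. For $\pi/2\le\theta\le3\pi/2$, it equals $\sqrt{2|\cos\theta|}\,e^{i(\theta-\pi)/2}$. Therefore, on $[-\pi/2,3\pi/2]$,
\[
0\le\Phi_0(\theta)=\sqrt{2(-\cos\theta)_+}\le\sqrt{2(\theta-\pi/2)_+}\,.
\]

\emph{Averaging.} Put $\nu=\sin(u/2)$, so that $\nu\ge\sqrt2u/\pi$, and define
\[
\Phi_u(\theta):=\frac1{4\nu}\int_{-u}^u\Phi_0(\theta+v)\,dv .
\]
For $\theta\in[0,\pi]$ the argument $\theta+v$ lies in $[-\pi/2,3\pi/2]$. Since $2u/(4\nu)\le\pi/(2\sqrt2)$, the stated bounds on $\Phi_u$ follow. Termwise integration shows that $\Phi_u$ has the required form, with
\[
\alpha_j=(-1)^jb_j\varrho_j,\qquad\varrho_j=\frac{\sin((4j-1)u/2)}{(4j-1)\nu}.
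\]

\emph{The margin.} We have $|\varrho_j|\le1$ for all $j$, because $|\sin kv|\le k|\sin v|$ for positive integers $k$. Let $N\ge0$ be the least integer with $(4N+3)\nu\ge2$. Then $|\varrho_j|\le1/2$ for $j>N$, and $4N+1\le2+2/\nu\le4/\nu$. By \eqref{eq:tail} and $\nu\ge4u/9$,
\[
1-\sum_j|\alpha_j|=\sum_jb_j(1-|\varrho_j|)\ge\frac12\sum_{j>N}b_j\ge\frac{\sqrt\nu}{4}\ge\frac{\sqrt u}6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
Let $(\tilde w_t,\tilde g_t)=(w_t,g_t)$ for $1\le t\le T$, and $(\tilde w_t,\tilde g_t)=(0,0)$ for all other $t\in\Z$. Since $0$ minimizes $\Psi$, we have $\tilde g_t\in\partial\Psi(\tilde w_t)$ for every $t\in\Z$. So for each $k\in\Z$,
\begin{equation}\label{eq:shift}
\sum_{t\in\Z}\inp{\tilde g_t}{\tilde w_t-\tilde w_{t+k}}\ge\sum_{t\in\Z}\big(\Psi(\tilde w_t)-\Psi(\tilde w_{t+k})\big)=0 .
\end{equation}

\emph{The multiplier.} Take $(\alpha_j)$ from Lemma~\ref{lem:mult}. Let $k_j=2j-1$ if $\alpha_j\le0$, and $k_j=-2j$ if $\alpha_j>0$. Define
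\[
v_t=\tilde w_t-\sum_j|\alpha_j|\,\tilde w_{t+k_j},\qquad M(\theta)=1-\sum_j|\alpha_j|e^{ik_j\theta}.
\]
The choice of $k_j$ gives $\im\big(e^{i\theta/2}M(\theta)\big)=\Phi_u(\theta)$. By \eqref{eq:shift} and $\Sigma_T\ge0$,
\begin{equation}\label{eq:zf}
\sum_t\inp{\tilde g_t}{v_t}\ge\Big(1-\sum_j|\alpha_j|\Big)\Sigma_T\ge\frac{\sqrt u}6\,\Sigma_T .
\end{equation}

\emph{Boundary terms.} The vector $\tilde g_t$ equals $P\tilde w_{t-1}-P^\top\tilde w_t$, except for an extra term $Pw_0$ at $t=1$ and an extra term $-Pw_T$ at $t=T+1$. Also $\|v_1\|\le2W_T$ and $\|v_{T+1}\|\le W_T$. As $\|P\|\le2$,
\begin{equation}\label{eq:bdry}
\sum_t\inp{\tilde g_t}{v_t}\le\big(4\|w_0\|+2\|w_T\|\big)W_T+Q,\qquad Q:=\sum_t\inp{P\tilde w_{t-1}-P^\top\tilde w_t}{v_t}.
\end{equation}

\emph{The quadratic form.} Let $\hat w(\theta)=(\hat x,\hat y)=\sum_t\tilde w_te^{-it\theta}$. The transform of $(v_t)$ is $M\hat w$. With $\dagger$ denoting the conjugate transpose, put $p=\hat w^\dagger P\hat w=\|\hat w\|^2-\hat x^\dagger B^\top\hat y$. Then
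\[
\hat w^\dagger(e^{-i\theta}P-P^\top)\hat w=e^{-i\theta}p-\bar p=2ie^{-i\theta/2}\im(e^{-i\theta/2}p).
\]
Since $\re(ie^{-i\theta/2}\overline M)=\Phi_u$, Parseval's identity gives
\[
Q=\frac1{2\pi}\int_{-\pi}^\pi\Phi_u(\theta)\cdot2\im(e^{-i\theta/2}p)\,d\theta .
\]
Now $2\im(e^{-i\theta/2}p)=-\omega(\theta)\|\hat w\|^2+r(\theta)$, where $|r|\le2|\hat x^\dagger B^\top\hat y|\le s\|\hat w\|^2$. Both $\Phi_u$ and $\omega$ are odd, and both are nonnegative on $[0,\pi]$. So the integrand is at most
\[
\Phi_u(|\theta|)\big(s-\omega(|\theta|)\big)\|\hat w\|^2\le\Lambda\|\hat w\|^2 .
\]
We have $\Lambda\ge0$ because $\Phi_u(0)=0$. Hence $Q\le\Lambda\sum_{t=1}^T\|w_t\|^2\le\Lambda TW_T^2$. Together with \eqref{eq:zf} and \eqref{eq:bdry}, this proves the inequality.

Finally, let $u=\sqrt2-s$, which lies in $(0,\pi/2]$. If $\Phi_u(\theta)>0$, then $\theta>\pi/2-u$, and so $\omega(\theta)\ge\sqrt2-u=s$. Thus $\Lambda=0$.
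\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Here $\|w_t\|$, $\|w\|$ and $\|w_T-w_0\|$ are all at most $D$. By Lemmas~\ref{lem:gap} and~\ref{lem:sigma},
\begin{equation}\label{eq:master}
\eta T\cdot\Gap(\bar x^T,\bar y^T)\le\Big(2+\frac{36+6\Lambda T}{\sqrt u}\Big)D^2 .
\end{equation}
If $s<\sqrt2$, take $u=\sqrt2-s$. Then $\Lambda=0$ and $2\le4/\sqrt u$, which proves \eqref{eq:sub}.

If $s\le3/2$, put $h=(s-\sqrt2)_+$ and $u=h+T^{-2/3}\le\pi/2$. Suppose $\Phi_u(\theta)(s-\omega(\theta))>0$. Then $\theta>\pi/2-u$, so $s-\omega(\theta)\le h+u\le2u$. By concavity, $\omega(\theta)\ge\sqrt2+(\theta-\pi/2)/3$ on $[\pi/2,\pi]$. Since $\omega(\theta)<s$, it follows that $\theta-\pi/2\le3h\le3u$. Lemma~\ref{lem:mult} then gives $\Phi_u(\theta)\le\pi\sqrt u$. Therefore $\Lambda\le2\pi u^{3/2}$.

Also $1\le Tu$ and $u^{-1/2}\le Tu$. So the right side of \eqref{eq:master} is at most $(38+12\pi)TuD^2\le80TuD^2$, which proves \eqref{eq:crit}.
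\end{proof}

\section{Omitted proofs in Section~\ref{sec:composite}}\label{app:composite}

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
It suffices to show that every trajectory of \eqref{eq:centered} satisfies
\begin{equation}\label{eq:good}
\sup_{t\ge0}\|w_t\|\le K\|w_0\|,\qquad\Sigma_\infty:=\sup_T\Sigma_T\le K^2\|w_0\|^2 .
\end{equation}
Indeed, Lemma~\ref{lem:gap} then bounds $\eta T[\cL(\bar x^T,y)-\cL(x,\bar y^T)]$ by
\[
K^2\|w_0\|^2+4K\|w\|\|w_0\|\le3K^2\|w_0\|^2+2\|w\|^2 .
\]

\emph{Step 1: \eqref{eq:good} holds if $w_t\to0$.} Let $W=\sup_{t\ge1}\|w_t\|<\infty$. Apply Lemma~\ref{lem:sigma} with $u=\sqrt2-s$ and let $T\to\infty$. This gives $\Sigma_\infty\le K\|w_0\|W/8$.

For $t\ge2$, equation \eqref{eq:energy} and convexity give
\[
E(w_{t-1})-E(w_t)\le2\inp{g_t}{w_t}+\Psi(w_{t-1})-\Psi(w_t).
\]
Fix $T\ge1$ and sum over $t>T$. Using $E(w_t)\to0$, $\Psi\ge0$ and $\Psi(w_T)\le\inp{g_T}{w_T}$, we get $E(w_T)\le2\Sigma_\infty$. On the other hand, $E(w)\ge(1-s/2)\|w\|^2\ge\|w\|^2/4$. Hence $W^2\le8\Sigma_\infty\le K\|w_0\|W$. Since $K\ge1$, both bounds in \eqref{eq:good} follow.

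\emph{Step 2: continuation.} For $\lambda\ge0$, replace each $\Psi_j$ by $\Psi_j^\lambda=\Psi_j+\frac\lambda2\|\cdot\|^2$, and let $S_\lambda$ be the resulting map $w_{t-1}\mapsto w_t$. Step 1 applies to each of these recursions, with the same $K$. Call $\lambda$ \emph{good} if all trajectories of $S_\lambda$ satisfy \eqref{eq:good}.

The map $\prox_{\Psi_j^\lambda}$ fixes $0$ and is $(1+\lambda)^{-1}$-Lipschitz. If $p'=\prox_{\Psi_j^{\lambda'}}(v)$, then $p'=\prox_{\Psi_j^{\lambda}}(v+(\lambda-\lambda')p')$ and $\|p'\|\le\|v\|$. So the two proximal maps differ at $v$ by at most $|\lambda-\lambda'|\|v\|$. It follows that there are constants $C_N$, independent of $\lambda,\lambda'$ and $w$, with
\begin{equation}\label{eq:cont}
\|S_\lambda w\|\le\frac{C_1\|w\|}{1+\lambda},\qquad\|S_\lambda^Nw-S_{\lambda'}^Nw\|\le C_N|\lambda-\lambda'|\,\|w\| .
\end{equation}
By the first bound and Step 1, all large $\lambda$ are good. By the second, each $w_t$ and $g_t$ is continuous in $\lambda$, so the good set is closed in $[0,\infty)$.

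Now let $\lambda>0$ be good. We have $\inp{g_t}{w_t}\ge\frac\lambda2\|w_t\|^2$. So for every $N$, some $t\in\{1,\dots,N\}$ has $\|w_t\|^2\le2K^2\|w_0\|^2/(\lambda N)$. Applying \eqref{eq:good} to the trajectory that starts at $w_t$ gives
\[
\|w_N\|\le K^2\sqrt{2/(\lambda N)}\,\|w_0\| .
\]
Thus there is an $N$ with $\|S_\lambda^Nw\|\le\|w\|/4$ for all $w$. By \eqref{eq:cont}, for all $\lambda'$ near $\lambda$ we have $\|S_{\lambda'}^Nw\|\le\|w\|/2$ for all $w$. All trajectories of $S_{\lambda'}$ then tend to $0$, and $\lambda'$ is good by Step 1.

The good subset of $(0,\infty)$ is therefore nonempty, open and closed, so it is all of $(0,\infty)$. By closedness, $\lambda=0$ is good.
\end{proof}

\section{Omitted proofs in Section~\ref{sec:lower}}\label{app:lower}

We first show how to turn a spectral measure into a game.

\begin{lemma}\label{lem:realize}
Let $1\le\eta\le4$, $0\le\kappa\le1/T$ and $\rho=(1+\kappa)^{-1/2}$. Let $\mu$ be a positive measure on $[\pi/2-1,\pi/2]$ of mass at most $L$, where $L\ge1$. Write $z=\rho e^{i\theta}$. Let $\chi(\theta)\ge0$ be measurable, with
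\[
\sigma(\theta)^2:=|1-z^{-1}|^2+\chi(\theta)\le\eta^2\qquad\mu\text{-almost everywhere}.
\]
For $k\in\Z$ define
\[
c_k=\int\Big(\kappa\cos k\theta+\chi(\theta)\re\frac{e^{ik\theta}}{1-\bar z}\Big)\,d\mu(\theta).
\]
If $c_0\ge0$ and $c_0-c_k\ge\kappa$ for all $k\ne0$, then $\cP_T(\eta)\ge c_0/(32eR^2)$, where $R=33L$.
\end{lemma}

\begin{proof}
Regard $L^2(\mu;\mathbb C)$ as a real Hilbert space, with inner product $\re\int\bar ab\,d\mu$. Let $B_0$ be multiplication by $\sigma$. It is self-adjoint, with norm at most $\eta$. Put
\[
p_t=z^t,\qquad q_t=\frac{\sigma z^{t+1}}{z-1},\qquad f_t=p_{t-1}-p_t-B_0q_{t-1}.
\]
Then $q_t=q_{t-1}+B_0p_t$. From $|1-z^{-1}|^2/(z-1)=z^{-1}-|z|^{-2}$ we obtain
\[
f_t=z^t\Big(\kappa+\frac{\chi}{1-z}\Big),\qquad\inp{f_t}{p_r}=\rho^{t+r}c_{r-t}.
\]
We have $|1-z|\ge\sin\theta\ge\cos1>1/2$. Hence $\|p_t\|$, $\|q_t\|$ and $c_0$ are all at most $R$.

Add one real coordinate for each player, and define
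\begin{gather*}
x^t=(p_t,\rho^{2t}),\qquad y^t=(q_t,R),\qquad\eta A=B_0\oplus\frac{c_0}{2R},\\
\X=\conv\{0,x^0,\dots,x^T\},\qquad\Y=\conv\{(0,R),y^0,\dots,y^T\}.
\end{gather*}
Then $\|A\|\le1$. We check that $(x^t,y^t)$ is the AltGDA trajectory for $t\le T$.

The vector $y^{t-1}+\eta Ax^t-y^t$ points along the last coordinate, which is constant on $\Y$. So the $y$-update is correct. For the $x$-update, let
\[
\xi_t=x^{t-1}-\eta A^\top y^{t-1}-x^t=\big(f_t,\ \kappa\rho^{2t}-c_0/2\big).
\]
We have $\inp{\xi_t}{0-x^t}=-c_0\rho^{2t}/2-\kappa\rho^{4t}\le0$. For $r\ne t$,
\[
\inp{\xi_t}{x^r-x^t}=-\rho^{t+r}(c_0-c_{r-t})-\frac{c_0}2(\rho^t-\rho^r)^2+\kappa\rho^{2t}(\rho^{2r}-\rho^{2t})\le0,
\]
because the first term is at most $-\kappa\rho^{t+r}$ and the last is at most $\kappa\rho^{t+r}$. So $\xi_t$ is normal to $\X$ at $x^t$, as required.

The comparators $x=0$ and $y=(0,R)$ show that the gap is at least
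\[
\frac{c_0}{2\eta T}\sum_{t=1}^T\rho^{2t}\ge\frac{c_0}{8}(1+\kappa)^{-T}\ge\frac{c_0}{8e}.
\]
Compress $A$ to the finite-dimensional spans of $\X$ and $\Y$. This changes neither the iterates nor the gap, and it does not increase $\|A\|$. Finally, scale both sets by $1/(2R)$. They then lie in unit balls, and the gap is divided by $4R^2$.
\end{proof}

The next inequality is the reason for the density $v^{-3/2}$.

\begin{lemma}\label{lem:osc}
For all $a,\tau>0$ and either sign,
\[
\Big|\int_a^\infty(\cos\tau v\pm\sin\tau v)\,v^{-3/2}\,dv\Big|\le2a^{-1/2}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $\tau=1$. The claim is then that the four functions
\[
I(a)=\int_a^\infty(1\pm\cos v\pm\sin v)\,v^{-3/2}\,dv
\]
are nonnegative. For $a\ge\sqrt2$, integration by parts bounds the oscillatory part by $2\sqrt2a^{-3/2}\le2a^{-1/2}$.

Let $a<\sqrt2$, and note that $\sqrt2<\pi/2$. Unless both signs are negative, the integrand is nonnegative on $(0,\pi/2]$, so $I(a)\ge I(\sqrt2)\ge0$. If both signs are negative, the integrand is nonpositive there, so $I(a)\ge I(0)$. In that case $I(0)=0$, by the Fresnel integrals
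\[
\int_0^\infty(1-\cos v)\,v^{-3/2}\,dv=\int_0^\infty\sin v\;v^{-3/2}\,dv=\sqrt{2\pi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
(i) Let $\eta>\sqrt2$. In Lemma~\ref{lem:realize}, take $\kappa=0$, $\chi=\eta^2-2$, and $\mu$ the unit mass at $\pi/2$. Then $c_k=\chi\re\big(i^k/(1+i)\big)=\pm\chi/2$, and $c_0=\chi/2\ge\eta-\sqrt2$. The lemma applies with $L=1$.

(ii) Here $\eta\ge\sqrt2-\eps>1$. Put $\kappa=1/T\le\eps^{3/2}$ and $a=6\eps\le1/2$. Write $\theta=\pi/2-v$ with $v\in[a,1]$, and $\omega=\omega(\theta)$. Define
\[
d\mu=\big(1600+\kappa\omega v^{-5/2}\big)\,dv,\qquad\chi=\frac{\kappa\omega v^{-3/2}}{1600+\kappa\omega v^{-5/2}}\le v .
\]
The mass of $\mu$ is at most $1600+\kappa a^{-3/2}\le1601$. Using $\sin v\ge5v/6$ and $v\ge6\eps$,
\[
\sigma^2=2+\kappa-2\rho^{-1}\sin v+\chi\le2+\eps-\tfrac23v\le2-3\eps\le(\sqrt2-\eps)^2\le\eta^2 .
\]

It remains to estimate $c_k$. We have $\chi\,d\mu=\kappa\omega v^{-3/2}dv$, and
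\[
\re\frac{\omega e^{ik\theta}}{1-e^{-i\theta}}=\sin\big((k+\tfrac12)\theta\big),\qquad
\Big|\frac{\omega}{1-\bar z}-\frac{\omega}{1-e^{-i\theta}}\Big|=\frac{1-\rho}{|1-\bar z|}\le\kappa .
\]
Therefore
\[
\frac{c_k}{\kappa}=\int\cos k\theta\,d\mu+J_k+r_k,\qquad J_k:=\int_a^1\sin\big((k+\tfrac12)\theta\big)v^{-3/2}\,dv,
\]
where $|r_k|\le2\kappa a^{-1/2}\le1$.

With $\tau=|k+\frac12|$, the sine in $J_k$ has the form $\pm(\cos\tau v\pm\sin\tau v)/\sqrt2$. Lemma~\ref{lem:osc} and $\int_1^\infty v^{-3/2}dv=2$ give
\[
|J_k|\le\sqrt{2/a}+2 .
\]
Since $\sin(\pi/4-v/2)\ge1/\sqrt2-v/2$, we also have $J_0\ge\sqrt{2/a}-3$. Next, let $\ell=1-a\ge1/2$. For every integer $k\ne0$,
\[
\int_a^1(1-\cos k\theta)\,dv\ge\ell-\frac{2|\sin(k\ell/2)|}{|k|}\ge\ell-2\sin(\ell/2)\ge\frac12-2\sin\frac14>\frac1{200}.
\]
Combining these bounds, for $k\ne0$,
\[
\frac{c_0-c_k}\kappa\ge\frac{1600}{200}-5-2=1,\qquad\frac{c_0}\kappa\ge800+\sqrt{2/a}-4\ge\frac1{\sqrt{3\eps}} .
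\]
Lemma~\ref{lem:realize} with $L=1601$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
\emph{Parameters.} Choose $N\ge6$ with $N\equiv2\pmod4$, so large that $\theta_\pm=\pi/2\pm\pi/N$ satisfy $\omega_\pm:=\omega(\theta_\pm)<s$. Both $\theta_\pm$ are multiples of $2\pi/N$ in $(0,\pi)$. So the sequences $\phi_\pm(k)=\sin((k+\frac12)\theta_\pm)$ are $N$-periodic, and
\begin{equation}\label{eq:trig}
\phi_\pm(k)-\phi_\pm(k-1)=\omega_\pm\cos k\theta_\pm,\qquad\cos(k+1)\theta_\pm-\cos k\theta_\pm=-\omega_\pm\phi_\pm(k).
\end{equation}
Their sum is
\[
\phi(k)=2\sin\frac{(2k+1)\pi}4\,\cos\frac{(2k+1)\pi}{2N}.
\]
We have $|\phi(k)|<\phi(0)$ for $1\le k\le N-2$, and $\phi(N-1)=-\phi(0)$. So $\phi$ has a strict maximum on $\Z_N$ at $0$.

Let $q(k)\in\{0,\dots,N-1\}$ be the residue of $k$ modulo $N$. Choose $K>2/\omega_-$ so large that
\[
\xi(k):=K\big(\phi(0)-\phi(k)\big)-q(k)>0\ \text{ for }k\not\equiv0,\qquad
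\sigma_\pm:=\omega_\pm\Big(1-\frac2{K\omega_\pm}\Big)^{-1/2}<s .
\]
Note that $\xi(0)=0$.

The difference $q(k)-q(k-1)=1-N\cdot1_{\{k\equiv0\}}$ has Fourier component $-2\cos k\theta_\pm$ at the frequency $\theta_\pm$. By \eqref{eq:trig}, the component of $q$ at this frequency is $-(2/\omega_\pm)\phi_\pm$. So the component of $\xi$ is
\begin{equation}\label{eq:comp}
-\big(K-2/\omega_\pm\big)\phi_\pm=-K\,\frac{\omega_\pm^2}{\sigma_\pm^2}\,\phi_\pm .
\end{equation}

\emph{The game.} The $y$-player has actions $\Z_N$, and the $x$-player has actions $\Z_N\cup\{\star\}$. Let $\Gamma_\pm$ be the orthogonal projection of $\R^{\Z_N}$ onto the span of $(\cos j\theta_\pm)_j$ and $(\sin j\theta_\pm)_j$. For a small $\beta>0$, set
\[
\eta A=\big[\,\sigma_+\Gamma_++\sigma_-\Gamma_-\ \big|\ -\beta\one\,\big].
\]
Since $\Gamma_\pm\one=0$, we have $\eta\|A\|=\max\{\sigma_+,\sigma_-,\beta\sqrt N\}$, which is less than $s$ for small $\beta$. For $j\in\Z_N$ define
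\[
x^t_j=\beta\xi(t-j),\qquad x^t_\star=1-\beta\sum_{k\in\Z_N}\xi(k),\qquad
y^t_j=\frac1N+\beta K\sum_\pm\frac{\omega_\pm}{\sigma_\pm}\cos\big((t+1-j)\theta_\pm\big).
\]
For small $\beta$ these are probability vectors, and $x_\star:=x^t_\star$ does not depend on $t$.

\emph{The trajectory.} By \eqref{eq:comp} and \eqref{eq:trig},
\[
(\eta Ax^t)_j=-\beta K\sum_\pm\frac{\omega_\pm^2}{\sigma_\pm}\phi_\pm(t-j)-\beta x_\star=y^t_j-y^{t-1}_j-\beta x_\star .
\]
So $y^{t-1}+\eta Ax^t$ differs from $y^t$ by a multiple of $\one$, and it projects to $y^t$. Similarly,
\[
(\eta A^\top y^{t-1})_j=\beta K\big(\phi(t-j)-\phi(t-j-1)\big),\qquad(\eta A^\top y^{t-1})_\star=-\beta .
\]
Hence, with $e_j$ denoting a standard basis vector,
\[
x^{t-1}-\eta A^\top y^{t-1}-x^t=\beta\one-\beta Ne_{q(t)} .
\]
The coordinate $q(t)$ of $x^t$ is $\beta\xi(0)=0$, so this vector is normal to the simplex at $x^t$. Thus $(x^t,y^t)$ is an AltGDA trajectory.

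\emph{The gap.} The comparators $y=\one/N$ and $x=e_\star$ give, for every $T$,
\[
\eta\cdot\Gap(\bar x^T,\bar y^T)\ge-\beta x_\star+\beta=\beta^2\sum_{k\in\Z_N}\xi(k)>0 .
\]
Finally, adding a constant to every entry of $A$ changes neither the iterates nor the gap. The norm of the shifted matrix is continuous and unbounded in this constant, so we can arrange that $\eta\|A\|=s$.
\end{proof}

\section{Omitted proofs in Section~\ref{sec:pep}}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps=(\sqrt2-\eta)_++T^{-2/3}$.

\emph{Upper bound.} Every admissible instance has $s\le\eta$, $D^2\le8$ and gap at most $2$. The last bound suffices when $\eta>3/2$, since then $\mathcal R_T(\eta)\ge3/2-\sqrt2$. It also handles the minimum with $1$ in $\mathcal R_T$.

Let $\eta\le3/2$. If $\sqrt2-\eta\ge T^{-2/3}$, then $\sqrt2-s\ge\eps/2$, and \eqref{eq:sub} gives the claim. Otherwise $\eps\le2T^{-2/3}$, so $T^{-2/3}\le\sqrt2/(T\sqrt\eps)$, and \eqref{eq:crit} gives the claim.

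\emph{Lower bound for $\eta\ge4$.} Take $\X=[-\frac12,1]$, $\Y=[-1,1]$, $A=1$ and $(x^0,y^0)=(-\frac12,-1)$. The iterates alternate between $(1,1)$ and $(-\frac12,-1)$. The comparators $x=0$ and $y=1$ give a gap of at least $\bar x^T\ge1/4$.

\emph{Lower bound for $\eta\le4$.} By Lemma~\ref{lem:lower}(i), it is enough to bound $\cP_T(\eta)$ below by a constant multiple of $\min\{1,1/(\eta T\sqrt\eps)\}$. If $\eps\le1/12$, then $\eta>1$, and this follows from Lemma~\ref{lem:lower}(ii).

If $\eps>1/12$, take $\X=[0,1]$, $\Y=\{1\}$, $A=\min\{1,1/(2\eta T)\}$ and $x^0=1$. Then $x^t\ge1/2$ for all $t\le T$, so the gap is
\[
A\bar x^T\ge\frac14\min\Big\{1,\frac1{\eta T}\Big\}\ge\frac1{4\sqrt{12}}\min\Big\{1,\frac1{\eta T\sqrt\eps}\Big\}.\qedhere
\]
\end{proof}

\end{document}
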